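# The generic Gaussian ML degree by one dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturmfels and Uhler proved that the maximum likelihood degree of a generic linear concentration model equals the degree of its variety of inverses, and that these degrees satisfy a symmetry. The known proofs use Rees algebras, Teissier's idealistic Bertini theorem, or coisotropic hypersurfaces of determinantal varieties. We replace these tools by one dimension count on a Grassmannian. The only facts needed about matrix inversion are that it is a homogeneous involution and that $\operatorname{tr}(KK^{-1})\neq0$.

## 1. The theorem and its earlier proofs

Let $V$ be the space of complex symmetric $m\times m$ matrices, with the nondegenerate pairing $\langle A,B\rangle=\operatorname{tr}(AB)$. Put $N=\dim V=\binom{m+1}{2}$, and let $U\subset V$ be the set of invertible matrices. "General" means lying in a suitable dense Zariski open set.

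For a $d$-dimensional subspace $L\subset V$ that meets $U$, set
$$C_L=\overline{\{K^{-1}:K\in L\cap U\}}\subset V,\qquad L^{-1}=\mathbb P(C_L).$$
Inversion is an automorphism of $U$. Hence $C_L$ is an irreducible cone of dimension $d$, and its invertible elements are exactly the $K^{-1}$ with $K\in L\cap U$. Its non-invertible elements form a closed cone of dimension less than $d$.

The *ML degree* of $L$ is the number of solutions $K$ of the likelihood equations
$$K\in L\cap U,\qquad K^{-1}-S\in L^\perp \tag{1}$$
for general $S\in V$.

**Theorem** (Sturmfels–Uhler [SU, Theorem 2.3]; Theorem 1 in the journal version). *For $1\le d\le N$ there is a number $\phi(m,d)$ such that a general $d$-dimensional subspace $L\subset V$ satisfies*
$$\operatorname{MLdeg}L=\deg L^{-1}=\phi(m,d).$$
*Moreover, $\phi(m,d)=\phi(m,N+1-d)$.*

This covers general real models, since real subspaces are Zariski dense in the Grassmannian.

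### Earlier proofs

The degree of $L^{-1}$ counts intersections with a general linear space. The linear space in (1) depends on $L$, and this is the difficulty. The two degrees agree exactly when
$$L^{-1}\cap\mathbb P(L^\perp)=\varnothing; \tag{2}$$
see [MSUZ, Theorem 5.5] and [JKW, Theorem 1.1]. I know of three earlier routes to the theorem.

1. **Commutative algebra.** The proof in [SU] uses Kotsev's work on the Rees algebra of the ideal of submaximal minors, and a Cohen–Macaulay theorem of Herzog, Vasconcelos and Villarreal.

2. **Integral closure.** Michałek, Monin and Wiśniewski [MMW, Corollary 2.6] deduce (2) from Teissier's theorem on integral closures of Jacobian ideals [T]. Details are in [JKW, §3]. This route applies to the gradient of any homogeneous polynomial. Huh [Hu] treats the homogeneous case of Teissier's theorem through reductions of ideals.

3. **Determinantal geometry.** Jiang, Kohn and Winter [JKW, §4] show that if (2) fails, then $K\Sigma=0$ for some nonzero $K\in L$ and $\Sigma\in L^\perp$. By Jiang and Sturmfels [JS, Theorems 11 and 17], such $L$ form a union of coisotropic hypersurfaces. This rests on the conormal varieties of the loci of matrices of each rank. It is the most elementary earlier proof I know.

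### What is new

The new step is the proof of (2), in Lemma 2 below. We do not describe the limits of pairs $([K],[K^{-1}])$ at all. The limits that could violate (2) satisfy one nontrivial equation on an irreducible variety of dimension $N-1$, and that is already enough.

The proof therefore needs no Cohen–Macaulay property, integral closure, rank stratification, tangent space or conormal variety. It does not even need the equation $K\Sigma=0$. It also gives more than the earlier routes, since it applies to rational maps that are not gradients.

The reduction to (2) is known, as cited above, and obtaining the symmetry by exchanging $K$ and $K^{-1}$ is the idea of [SU]. Both are proved here in full. Counting dimensions of incidence varieties is a classical method, and incidences with $\mathbb P(L)\times\mathbb P(L^\perp)$ appear in [JS, JKW].

## 2. Textbook background

We use the theorem on dimensions of fibres, the closedness of images of projective varieties, and the usual definitions of degree by general linear sections and by the Hilbert polynomial [Ha, Lectures 3, 11, 18]. We also use the following fact [Ha, Proposition 7.16].

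> **(F)** Let $f:X\to Y$ be a morphism of irreducible complex varieties of equal dimension. The general fibres are finite and have a common cardinality. It is $[\mathbb C(X):\mathbb C(Y)]$ if $f$ is dominant, and $0$ otherwise.

The next lemma is the standard computation of degree by projection. Its proof is included for completeness.

**Lemma 1.** *Let $C\subset V$ be a closed irreducible cone of dimension $d\geq1$. Let $\pi:V\to\mathbb C^d$ be linear, with $C\cap\ker\pi=\{0\}$. Then a general fibre of $\pi|_C$ has exactly $\deg\mathbb P(C)$ points.*

*Proof.* Let $R$ be the graded coordinate ring of $C$, and let $A\subset R$ be the subalgebra generated by the coordinates $t_1,\dots,t_d$ of $\pi$. By the Nullstellensatz, $R/(t_1,\dots,t_d)$ is finite dimensional, so $R$ is a finite $A$-module. Since $\dim R=d$, the ring $A$ is a polynomial ring in the $t_i$.

The rank of $R$ over $A$ is $r=[\operatorname{Frac}R:\operatorname{Frac}A]$. Choose $r$ homogeneous elements that are independent over $A$. They generate a free submodule with torsion quotient, so
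$$\dim R_n=\frac{r\,n^{d-1}}{(d-1)!}+O(n^{d-2}).$$
Thus $r=\deg\mathbb P(C)$, and (F) finishes the proof. ∎

## 3. Proof of the theorem

In the following lemma, $V$ may be any complex vector space of dimension $N$. We regard projective points as lines, and $\perp$ denotes the annihilator.

**Lemma 2.** *Let $F:\mathbb P(V)\dashrightarrow\mathbb P(V^*)$ be a rational map with $\langle x,F(x)\rangle\ne0$ for some $x$ in its domain. Then, for general $L\in\operatorname{Gr}(d,V)$,*
$$\overline{F(\mathbb P(L))}\cap\mathbb P(L^\perp)=\varnothing .$$

*Proof.* If $d=N$, then $\mathbb P(L^\perp)$ is empty, so assume $d<N$. The closure $\Gamma\subset\mathbb P(V)\times\mathbb P(V^*)$ of the graph of $F$ is irreducible of dimension $N-1$. By hypothesis,
$$B=\{(x,y)\in\Gamma:\langle x,y\rangle=0\}$$
is a proper closed subset of $\Gamma$. Hence $\dim B\le N-2$.

Suppose $y\in\overline{F(\mathbb P(L))}\cap\mathbb P(L^\perp)$. The second projection of $\Gamma\cap(\mathbb P(L)\times\mathbb P(V^*))$ is closed and contains $F(\mathbb P(L))$. So $(x,y)\in\Gamma$ for some $x\in\mathbb P(L)$. Thus $L$ lies in the image of
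$$Z=\{(x,y,L)\in B\times\operatorname{Gr}(d,V):\ x\subset L\subset y^\perp\}.$$
The fibre of $Z$ over $(x,y)\in B$ is $\operatorname{Gr}(d-1,y^\perp/x)$, where $\dim(y^\perp/x)=N-2$. Therefore
$$\dim Z\le (N-2)+(d-1)(N-1-d)=d(N-d)-1<\dim\operatorname{Gr}(d,V).$$
So a general $L$ is not in the image of $Z$. ∎

Now let $V$ again be the space of symmetric matrices, identified with $V^*$ by the trace pairing.

**Equality of the two degrees.** Since $\langle K,K^{-1}\rangle=m\ne0$, Lemma 2 applies to $F([K])=[K^{-1}]$. It gives $C_L\cap L^\perp=\{0\}$ for general $L$.

Apply Lemma 1 to $\pi:V\to V/L^\perp\cong\mathbb C^d$. For general $S$, the set $C_L\cap(S+L^\perp)$ has exactly $\deg L^{-1}$ points. All of them are invertible, because the non-invertible part of $C_L$ has dimension less than $d$ and so misses a general fibre of $\pi$. Their inverses are exactly the solutions of (1). Hence $\operatorname{MLdeg}L=\deg L^{-1}$.

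**Constancy and symmetry.** Put $e=N+1-d$. For $(L,M)\in\operatorname{Gr}(d,V)\times\operatorname{Gr}(e,V)$, let
$$n(L,M)=\#\{[K]\in\mathbb P(U):K\in L,\ K^{-1}\in M\}.$$
The triples $([K],L,M)$ counted here form a bundle over $\mathbb P(U)$. Its fibre is a product of two Grassmannians, of codimension
$$(N-d)+(N-e)=N-1=\dim\mathbb P(U)$$
in the space of pairs $(L,M)$. So the triples form an irreducible variety of the same dimension as the space of pairs. By (F), $n(L,M)$ has a constant value $\nu$ on a dense open set of pairs.

Fix a general $L$. A general $\mathbb P(M)$ has codimension $d-1=\dim L^{-1}$. It meets $L^{-1}$ in $\deg L^{-1}$ points and misses the non-invertible part, which has smaller dimension. Hence $\deg L^{-1}=\nu$.

Inversion gives $n(L,M)=n(M,L)$, so the same argument shows that $\deg M^{-1}=\nu$ for general $M$. Thus $\phi(m,d)$ and $\phi(m,e)$ are well defined, and both equal $\nu$. This proves the theorem. ∎

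**Remarks.**

1. For a nonconstant homogeneous polynomial $f$, Euler's identity gives $\langle x,\nabla f(x)\rangle=(\deg f)f(x)\not\equiv0$. So Lemma 2 also proves the disjointness statement for all gradient maps. That statement was conjectured in [MSUZ, Conjecture 5.8] and deduced from Teissier's theorem in [MMW].

2. The hypothesis of Lemma 2 cannot be dropped. If $\langle x,F(x)\rangle\equiv0$, the conclusion fails for $d=1$.

## Appendix. Chordal graphs

This appendix is independent of the proof above. It gives a short proof of a second theorem of [SU]. For a graph $G$ on $\{1,\dots,m\}$, let $L_G\subset V$ consist of the matrices supported on the diagonal and the edges of $G$.

**Theorem** ([SU, Theorem 4.3]). *$\operatorname{MLdeg}L_G=1$ if and only if $G$ is chordal.*

The non-chordal case is only sketched in [SU]. Améndola, Dinu, Michałek and Vodička [ADMV] completed it using monotonicity under induced subgraphs, Stein factorization, and identities for tridiagonal determinants. The proof below avoids these three tools. It keeps the circulant matrices of [SU], and the idea from [ADMV] of finding a fibre with an isolated point and one further point. The chordal case is classical vertex elimination.

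*Proof.* For $K\in L_G\cap U$, let $\mu(K)$ list the entries of $K^{-1}$ on the diagonal and the edges. The ML degree is the size of a general fibre of $\mu$.

At a real positive definite $K$, the differential of $\mu$ is given by the bilinear form $-\operatorname{tr}(K^{-1}XK^{-1}Y)$ on $L_G$. This form is negative definite on real matrices, so $\mu$ is a local biholomorphism at $K$. In particular, $\mu$ is dominant and the ML degree is at least $1$.

*Suppose $G$ is chordal.* We show by induction on $m$ that (1) has at most one solution $K$ when all principal minors of $S$ are nonzero. The case $m=1$ is clear.

By Dirac's theorem [D], some vertex $v$ forms a clique $Q$ together with its neighbours. Column $v$ of $K$ is supported on $Q$, and $K^{-1}K=I$ gives $S_{QQ}K_{Qv}=e_v$. This determines that column, and Cramer's rule gives $K_{vv}\ne0$.

Let $W$ be the set of remaining vertices. The Schur complement
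$$K'=K_{WW}-K_{Wv}K_{vW}/K_{vv}$$
lies in $L_{G-v}$, because $Q$ is a clique. Its inverse is $(K^{-1})_{WW}$. By induction, $S$ determines $K'$, and hence $K$.

*Suppose $G$ has an induced cycle of length $n\ge4$.* Let $A$ be the adjacency matrix of the cycle, and put $p(z)=\det(zI-A)$. The matrix $(zI-A)^{-1}$ is symmetric and circulant. Its diagonal entries all equal $a(z)=p'(z)/(np(z))$. Its entries on the cycle edges all equal some $b(z)$, and $za-2b=1$. Put
$$\psi(z)=\frac{2b(z)}{a(z)}=z-\frac{n\,p(z)}{p'(z)}.$$

The roots $2\cos(2\pi j/n)$ of $p$ take at least three distinct values. By Rolle's theorem, $\psi$ has at least two poles, so it has degree at least $2$. Avoiding finitely many values, we can therefore choose a real $z_0>2$ and a complex $z_1\ne z_0$ with $\psi(z_0)=\psi(z_1)$ and $p(z_i)p'(z_i)\ne0$. Define
$$K_i=a(z_i)(z_iI-A)\oplus I_{m-n}\in L_G\cap U\qquad(i=0,1).$$
The entries of $K_i^{-1}$ are $1$ on the diagonal and $\psi(z_i)/2$ on the cycle edges. They are $0$ on all other edges, since the cycle is induced. Thus $\mu(K_0)=\mu(K_1)$. Also $K_0\ne K_1$, and $K_0$ is positive definite.

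Since $\mu$ is a local biholomorphism at $K_0$, there are disjoint Euclidean neighbourhoods $O_i$ of $K_i$ in $L_G\cap U$ with $\mu(O_1)\subset\mu(O_0)$. The general fibres of $\mu$ fill a nonempty Zariski open subset of $L_G$, which must meet $O_1$. Such a fibre then also meets $O_0$. Hence the ML degree is at least $2$. ∎
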